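\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eg}{\operatorname{eg}}
\newcommand{\defn}[1]{\emph{#1}}
\let\le\leqslant
\let\ge\geqslant

\title{Optimal ply bounds for high genus extensions\\ of Negami's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negami's conjecture says that the connected graphs with a finite planar cover are exactly the projective-planar ones. In support of its extensions to other surfaces, Bria\'nski, Davies and Tan bounded the ply of a cover that embeds in a surface of Euler genus $g$, provided that the covered graph has sufficiently large Euler genus $h$. Their bound tends to zero with $h$ at an unspecified rate.

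We prove that the ply is $O(g/h)$, which is best possible. More precisely, a connected graph with a $p$-ply cover in a surface of Euler genus $g$ has Euler genus at most $c(1+g/p)$, where $c$ is an explicit absolute constant. Hence Hlin\v{e}n\'y's extension of Negami's conjecture to non-orientable surfaces holds up to a constant factor in the genus, and holds exactly once the genus and the ply both exceed an absolute constant. We also show that the extension to orientable surfaces proposed by Bria\'nski, Davies and Tan is false for every orientable surface with at least three handles.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we call them multigraphs. A \defn{cover} of a graph $G$ is a graph $\widehat G$ with a surjection $V(\widehat G)\to V(G)$ that takes the neighbourhood of each vertex bijectively to the neighbourhood of its image. It has \defn{ply} $p$ if every vertex of $G$ has $p$ preimages. Covers need not be connected. A \defn{$\Sigma$-cover} is a cover that embeds in the closed surface $\Sigma$. We write $\eg(G)$ for the Euler genus of $G$.

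Negami \cite{Negami} conjectured in 1988 that a connected graph has a planar cover precisely when it embeds in the projective plane. The problem has been reduced to the single graph $K_{1,2,2,2}$ but remains open; see the survey \cite{Hsurvey}. Hlin\v{e}n\'y suggested an extension to all non-orientable surfaces.

\begin{conjecture}[Hlin\v{e}n\'y \cite{Hnote}]\label{conj:H}
A connected graph with a cover in a non-orientable surface $\Sigma$ embeds in $\Sigma$.
\end{conjecture}

Bria\'nski, Davies and Tan supplied an orientable counterpart.

\begin{conjecture}[Bria\'nski, Davies and Tan \cite{BDT}]\label{conj:BDT}
A connected graph with a cover in an orientable surface $\Sigma$ of Euler genus $g$ embeds in $\Sigma$ or in the non-orientable surface of Euler genus $g/2+1$.
\end{conjecture}

They combined the two into the conjecture that a connected graph has a $\Sigma$-cover if and only if it embeds in a surface finitely covered by $\Sigma$. Their main theorem gives the following evidence. If $G$ is connected and $h=\eg(G)$ exceeds some absolute constant, then every $\Sigma$-cover of $G$ has ply at most $p_\Sigma(h)$, where $p_\Sigma(h)\to0$ as $h\to\infty$. For $\Sigma$ of Euler genus $g$, their proof gives $p_\Sigma(h)=28g/(f^{-1}(h)-24)$. Here $f$ is a non-explicit function coming from a theorem of Robertson and Seymour \cite{RS} on unavoidable sums of Kuratowski graphs. Complete graphs show that $f$ is at least quadratic, so this bound is at best of order $g/\sqrt h$.

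Our main theorem determines the correct order.

\begin{theorem}\label{thm:main}
Let $c=10^{13}$. If a connected graph $G$ has a $p$-ply cover in a surface of Euler genus $g$, then
\[
\eg(G)\le c\left(1+\frac gp\right).
\]
In particular, if $\eg(G)=h\ge 2c$, then $p\le 2cg/h$.
\end{theorem}

Apart from the value of $c$, which we have not tried to optimise, this is best possible for every surface. Indeed, the union of $h$ copies of $K_5$ sharing one vertex has Euler genus $h$, and $\lfloor g/(2h)\rfloor$ disjoint copies of this graph embed in any surface of Euler genus $g$. It is also best possible for every connected graph of Euler genus $h\ge2c$, since lifting an embedding to a covering surface gives a connected $p$-ply cover of Euler genus at most $p(h-2)+2$. Thus the least Euler genus of a $p$-ply cover of such a graph is $\Theta(ph)$.

A first consequence is that the connected graphs with a $\Sigma$-cover have Euler genus $O(g+1)$, where \cite{BDT} gives a non-explicit function of $g$. So both conjectures hold up to a constant factor. A second consequence is that they hold exactly when the genus and the ply are large. If $g,p\ge4c$, then Theorem~\ref{thm:main} gives $\eg(G)\le g/2$, and adding a crosscap yields the following.

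\begin{corollary}\label{cor:large}
Let $\Sigma$ be a surface of Euler genus $g\ge4c$. A connected graph with a $\Sigma$-cover of ply at least $4c$ embeds in the non-orientable surface of Euler genus $\lfloor g/2\rfloor+1$. Hence any counterexample to Conjecture~\ref{conj:H} or~\ref{conj:BDT} in $\Sigma$ has ply less than $4c$.
\end{corollary}

For orientable surfaces, counterexamples of small ply do exist.

\begin{theorem}\label{thm:counter}
Let $\Sigma$ be the orientable surface with $n\ge3$ handles. There is a connected graph $G$ with a $2$-ply $\Sigma$-cover such that $G$ does not embed in $\Sigma$ and $\eg(G)\ge n+2$. In particular, $G$ embeds in no surface covered by $\Sigma$.
\end{theorem}

This disproves Conjecture~\ref{conj:BDT} and the combined conjecture of \cite{BDT}. We do not settle Conjecture~\ref{conj:BDT} for surfaces with at most two handles, nor the exact form of Conjecture~\ref{conj:H}.

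The proof of Theorem~\ref{thm:main} does not use the structure theory of graph minors. We build an embedding of $G$ from discs cut out of the embedded cover. Some lift of a spanning tree of $G$ is surrounded by only $O(1+g/p)$ planar strips, and these strips contain copies of everything in $G$ outside a subtree with few leaves. The main work is to choose copies that fit together along this subtree. Koizumi, Suzuki and Tamura \cite{KST} also read off an embedding from one lift of a spanning tree, for planar covers in which all lifts have compatible rotations. The treatment of bridges attached to just two paths is in the spirit of Mohar's embedding algorithm \cite{Mohar}.

In Section~\ref{sec:sep} we bound the number of small separations. We end that section by stating the 3-connected case and deducing Theorem~\ref{thm:main} from it. Section~\ref{sec:three} proves the 3-connected case, and Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}. Standard facts about embeddings can be found in \cite{MT}.

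\section{Surfaces and small separations}\label{sec:sep}

Euler genus and orientable genus are both additive over components and over blocks \cite{BHKY,SB}. Adding an edge raises the Euler genus by at most two. Euler's formula gives $|E(H)|\le3|V(H)|+3\eg(H)$ for every graph $H$, and $|E(H)|\le2|V(H)|+2\eg(H)$ if $H$ is bipartite. We also need the following formula, in the form stated in \cite{MS}.

\begin{theorem}[Richter \cite{Richter}]\label{thm:Richter}
If $G_1$ and $G_2$ are connected graphs whose only common vertices are two vertices $x,y$, then
\[
\eg(G_1\cup G_2)=\min\{\eg(G_1)+\eg(G_2)+2,\ \eg(G_1+xy)+\eg(G_2+xy)\}.
\]
\end{theorem}

Fix $p$ for this section and the next, and define
\[
\kappa(G)=1+\frac1p\min\{\eg(\widehat G):\widehat G\text{ is a $p$-ply cover of }G\}.
\]
Our aim is to prove that $\eg(G)\le c\,\kappa(G)$ for connected $G$. A \defn{minimal cover} is a cover attaining this minimum, with each component cellularly embedded in its own surface of least Euler genus. The disjoint union of these surfaces has Euler characteristic at least $-\eg(\widehat G)$.

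Following \cite{BDT}, a \defn{Y-minor} is obtained by taking minors and by adding edges between two neighbours of a vertex of degree three. The first part of the next statement is \cite[Proposition 2.1]{BDT}.

\begin{proposition}\label{prop:basic}
If $H$ is a Y-minor of $G$, then $\kappa(H)\le\kappa(G)$. Hence $|E(H)|\le3|V(H)|+3\kappa(G)$, and $|E(H)|\le2|V(H)|+2\kappa(G)$ if $H$ is bipartite. Adding an edge to $G$ raises $\kappa(G)$ by at most two.
\end{proposition}

\begin{proof}
Perform each operation on all lifts. Before a contraction, delete one of each pair of edges that would become parallel. An edge between two neighbours of a vertex of degree three can be drawn alongside the path through that vertex. The edge bounds follow by applying Euler's formula to a minimal cover of $H$. Finally, an arbitrary new edge lifts to $p$ new edges.
\end{proof}

The next two lemmas adapt arguments from \cite{BDT}. The preimage of a triangle is a disjoint union of cycles. Such a cycle has \defn{ply} $q$ if it has length $3q$, and is \defn{facial} if it is the boundary of a face.

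\begin{lemma}\label{lem:nonfacial}
Let $H$ be connected, and let $C_1,\dots,C_m$ be disjoint, pairwise non-adjacent triangles such that $H_0=H-\bigcup V(C_i)$ is non-empty and connected. In a minimal cover $\widehat H$, the non-facial cycles over $C_1,\dots,C_m$ have total ply at most $6p\kappa(H)$.
\end{lemma}

\begin{proof}
Let $g=\eg(\widehat H)$ and let $r$ be the number of these cycles. Cut along them and cap the holes. Each cut raises the Euler characteristic by at least one. Every side of a non-facial cycle is incident with an edge to the preimage $\widehat H_0$ of $H_0$, so each component of the resulting surface contains a component of $\widehat H_0$. There are at most $p$ of these. Thus $-g+r\le2p$.

Contract the $r$ cycles and the $p$ lifts of a spanning tree of $H_0$. A cycle of ply $q$ is adjacent to at least $q$ different trees, as one sees by lifting a single edge from its triangle to $H_0$. We obtain a bipartite minor of $\widehat H$ on $p+r$ vertices, so the total ply is at most $2(p+r)+2g\le6p+4g$.
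\end{proof}

\begin{lemma}\label{lem:K5}
Let $B$ be a subgraph that meets the rest of a graph only in $\{u,v\}$, with $B+uv$ non-planar and $2$-connected. By Y-minor operations within $B$ that keep $u$ and $v$, we can replace $B$ by a triangle complete to $\{u,v\}$, together with the edge $uv$ if $B$ is non-planar.
\end{lemma}

\begin{proof}
If $B$ is planar, then a Kuratowski subdivision in $B+uv$ uses $uv$, so $B$ reduces to $K_5-uv$ or $K_{3,3}-uv$. Otherwise, join $u,v$ by disjoint paths to a Kuratowski subdivision in $B$, and contract to get $K_5$ or $K_{3,3}$ with $u,v$ as distinct vertices. In the $K_{3,3}$ cases, name the colour classes $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ with $a_3,b_3\notin\{u,v\}$. Use $b_3$ to add $a_1a_2$, use $a_3$ to add the triangle $b_1b_2b_3$, and delete $a_3$.
\end{proof}

Call a connected non-planar graph \defn{critical} if all its proper connected minors have smaller Euler genus. A critical graph has minimum degree at least three, and all its blocks are non-planar.

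\begin{lemma}\label{lem:hit}
If $G$ is critical, then some set $X$ of at most $276\kappa(G)$ vertices meets every component of $G-S$, for every set $S$ of at most two vertices.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(G)$.

\emph{Cut vertices.} Suppose that $G$ has $e\ge2$ end-blocks. By Lemma~\ref{lem:K5}, it has a Y-minor consisting of $e$ disjoint copies of $K_4$ and a vertex complete to them. Take a minimal cover of this graph. At each of the $4p$ vertices over a given $K_4$, some two of the three $K_4$-edges are not consecutive in the rotation, so the lifted triangle through them is non-facial. Hence the non-facial cycles over one of the four triangles have total ply at least $p/3$. Lemma~\ref{lem:nonfacial} gives $e\le18\kappa$.

Let $X_0$ consist of a non-cut vertex from each end-block, or of any two vertices if $G$ is 2-connected. Then $|X_0|\le18\kappa$, and every non-empty set disjoint from $X_0$ has at least two neighbours outside itself.

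\emph{Minimal fragments.} A \defn{fragment} is a non-empty set disjoint from $X_0$ with exactly two such neighbours. Let $A_1,\dots,A_n$ be the inclusion-minimal fragments; each is connected. It suffices to prove that $n\le258\kappa$, for then we add a vertex of each $A_i$ to $X_0$.

Distinct minimal fragments $A,A'$ are disjoint and non-adjacent. Otherwise $A\cup A'$ is connected, so we can write $N(A)=\{u,v\}$ and $N(A')=\{u',v'\}$ with $u\in A'$ and $u'\in A$. As $N(A\cup A')\subseteq\{v,v'\}$, the vertices $v,v'$ are distinct and lie outside $A\cup A'$. Then $N(A\cap A')\subseteq\{u,u'\}$, so $A\cap A'=\emptyset$ by minimality. Now $N(A\setminus\{u'\})\subseteq\{u',v\}$, so $A=\{u'\}$ and $u'$ has degree two, a contradiction.

Let $N(A_i)=\{u_i,v_i\}$, and let $B_i$ be the graph formed by the edges with an end in $A_i$. By the choice of $X_0$, the graph $B_i+u_iv_i$ is 2-connected. It is non-planar, since otherwise replacing $B_i$ by an edge would preserve the Euler genus.

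\emph{Fragments in series.} Define a connected multigraph $\Gamma$ whose vertices are the components of $G-\bigcup\{A_i:B_i\text{ is planar}\}$. For each $i\le n$, it has an edge between the components containing $u_i$ and $v_i$. This edge is a loop if $B_i$ is non-planar.

Call a vertex $Z$ of $\Gamma$ \defn{light} if it avoids $X_0$ and has degree at most two. A light vertex has no loop, since $\Gamma$ is connected and has another vertex. So $Z$ contains no fragment, and therefore consists only of the at most two vertices $u_i$ or $v_i$ lying in it. Its degree is exactly two, since otherwise some $Z\cup A_i$ would have only one neighbour.

No two light vertices are adjacent. If they were, then with three planar graphs, say $B_1,B_2,B_3$, they would form a planar graph $L$, consisting of these pieces in series and meeting the remaining graph $G_1$ in two vertices $x,y$. Here $x\ne y$ by the choice of $X_0$, and $G_1$ is connected because $G$ has no planar block. Contract $B_2$ and the two light components to one vertex, turning $L$ into $L'$. Theorem~\ref{thm:Richter}, applied to $B_1$ and $B_3+xy$, gives $\eg(L'+xy)\ge2$. Two more applications give
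\[
\eg(G_1\cup L')\ge\eg(G_1)+2\ge\eg(G),
\]
contrary to criticality.

Suppose that $n_2$ vertices of $\Gamma$ are light and $n_3$ others avoid $X_0$. Then $2n_2\le n$ and $2n_2+3n_3\le2n$, so $n_2+n_3\le5n/6$. The number $m$ of edges outside a spanning tree of $\Gamma$ therefore satisfies $n\le6m+6|X_0|$. It remains to prove that $m\le25\kappa$.

\emph{Counting facial cycles.} Apply Lemma~\ref{lem:K5} to the $m$ graphs $B_i$ outside this spanning tree. We obtain a Y-minor $H$ with $m$ triangles satisfying the hypotheses of Lemma~\ref{lem:nonfacial}. In a minimal cover $\widehat H$, the non-facial cycles over these triangles have total ply at most $6p\kappa$. We bound the facial ones by a discrete Poincar\'e--Hopf count, as in \cite{GGT}.

Contract each of the $m$ triangles in $H$ and add a vertex adjacent to all of $X_0$. The result is 2-connected. An $st$-numbering \cite{LEC} from a vertex of $X_0$ to the new vertex gives an acyclic orientation in which every other vertex has an in-edge and an out-edge. Orient the corresponding edges of $\widehat H$ in the same way. In $\widehat H$, contract each facial cycle over the triangles, with its face, to a vertex, and delete the edges of the non-facial ones. The resulting multigraph $J$ is acyclically oriented, and all its sources and sinks lie over $X_0$.

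The induced cellular embeddings of the components of $J$ have $F$ faces in total, where $|V(J)|-|E(J)|+F\ge-\eg(\widehat H)$. Let $a(v)$ be the number of corners at $v$ between an in-edge and an out-edge; this is even. By acyclicity every face has at least two corners not of this kind. Thus $2F\le2|E(J)|-\sum a(v)$, and
\[
\sum_{v\in V(J)}\bigl(a(v)/2-1\bigr)\le\eg(\widehat H)\le p\kappa .
\]
The terms over $X_0$ are at least $-1$, and all other terms are non-negative. Each vertex on a facial cycle of ply $q$ has one in-edge and one out-edge, and these are consecutive. So the contracted vertex has $a(v)\ge3q$, and contributes at least $\lceil3q/2\rceil-1\ge q$. The facial cycles thus have total ply at most $p\kappa+p|X_0|\le19p\kappa$. Altogether $pm\le25p\kappa$.
\end{proof}

The remaining ingredient is the 3-connected case, which is proved in the next section.

\begin{lemma}\label{lem:three}
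Every $3$-connected graph $G$ satisfies $\eg(G)\le7\cdot10^9\kappa(G)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:basic} we may assume that $G$ is critical. Take $X$ from Lemma~\ref{lem:hit}, enlarged to four vertices if necessary. Add at most $2|X|$ edges so that $X$ spans a wheel. The resulting graph $G^+$ is 3-connected, and $\kappa(G^+)\le\kappa(G)+4|X|\le1105\kappa(G)$. By Lemma~\ref{lem:three},
\[
\eg(G)\le\eg(G^+)\le10^{13}\kappa(G)\le c(1+g/p).\qedhere
\]
\end{proof}

\section{Bounding genus for 3-connected graphs}\label{sec:three}

Throughout this section $G$ is 3-connected and $\kappa=\kappa(G)$. Since $\kappa\ge1$, we may assume that $\eg(G)\ge2$. Fix distinct vertices $a,b,z$.

We begin by choosing a spanning tree. A path in a rooted tree is \defn{vertical} if it is part of a path to the root. The levels in the following proof are a version of the non-separating ear decompositions of Cheriyan and Maheshwari \cite{CM}.

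\begin{lemma}\label{lem:tree}
There is a spanning tree $T$ of $G$, rooted at $z$, such that every vertical path $P$ is induced and every component of $G-V(P)$ contains one of $a,b,z$.
\end{lemma}

\begin{proof}
We partition $V(G)$ into levels, starting with $\{a,b\}$ and ending with $\{z\}$. Let $L$ be the union of the levels so far, and suppose that $U=V(G)\setminus L$ is connected and properly contains $\{z\}$. Choose a maximal connected set $M\subseteq U$ containing $z$ such that some component $Z$ of $U\setminus M$ has at least two neighbours in $L$. The set $\{z\}$ is a candidate, by 3-connectivity. Maximality gives $Z=U\setminus M$.

Let $R$ be a shortest path in $Z$ with at least two neighbours in $L$. Either $R$ is a single vertex, or it has exactly two edges to $L$, which join its two ends to distinct vertices. Let $N$ be the non-empty set of vertices of $Z$ with a neighbour in $M$. For $w\in N$, maximality shows that no component of $Z-w$ has two neighbours in $L$. In particular $N\subseteq V(R)$.

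Suppose that $Z\setminus N$ has a component $Q$. It has at most one neighbour in $L$. If it has two neighbours $w,w'\in N$, then no vertex of $N$ lies between them on $R$, as deleting that vertex would leave the ends of $R$ connected. In this case $Q$ also has no neighbour in $L$. Such a neighbour would differ from the neighbour of one end of $R$, and $Q$ is connected to that end in $Z-w$ or in $Z-w'$. So $Q$ has at most two neighbours in all, a contradiction. Thus $Z=N=V(R)$. We take $Z$ as the next level and continue with $U=M$.

Every vertex except $z$ has a neighbour on a higher level. Let its parent be a neighbour of highest level. Levels strictly increase along a vertical path $P$, so $P$ has no chord.

Suppose that a component $Q$ of $G-V(P)$ avoids $a,b,z$, and let $Z$ be the lowest level meeting $Q$. All lower neighbours of $Q\cap Z$ lie on $P$. If $P$ avoids $Z$, there are two of them, and the parent of the lower one is on a level below $Z$. This contradicts the choice of parents. Otherwise $P$ meets $Z$ in one vertex $w$, and $Q$ contains an end of the path on $Z$. The lower neighbour $u$ of that end lies on $P$, and its parent must be $w$. But $u$ has only one neighbour in $Z$.
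\end{proof}

Fix this tree $T$. Among the minimal covers of $G$, choose $\widehat G$ with as few edges as possible between different lifts $T_1,\dots,T_p$ of $T$. A subscript $i$ on a vertex or subtree of $T$ denotes its lift in $T_i$.

Let $K$ be a subtree of $T$ containing $a,b,z$. A \defn{bridge} is either an edge outside $K$ with both ends in $K$, or a component of $G-V(K)$ with its incident edges. We regard a bridge as a connected subset of the space $G\setminus K$. Its edge-ends at $K$ are its \defn{legs}, and the vertex of $K$ at a leg is the \defn{foot} of that leg. By Lemma~\ref{lem:tree},
\begin{equation}\label{eq:nonlocal}
\text{no bridge has all its feet on one vertical path of $K$.}
\end{equation}
A \defn{lift} of a bridge is a component of its preimage, and is a \defn{copy} if it has ply one.

Take small disjoint closed disc neighbourhoods $N_i$ of the trees $K_i$. Each leg appears exactly once on each circle $\partial N_i$. A \defn{strip} is a closed disc $D$ that meets $\bigcup N_i$ in two disjoint arcs of $\partial D$, and whose boundary otherwise avoids $\widehat G$. One of these, the \defn{near} arc, lies on $\partial N_1$. The other, the \defn{far} arc, lies on some $\partial N_j$, possibly with $j=1$.

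\begin{lemma}\label{lem:strips}
After renumbering the lifts, we can choose $K$, a set $W_0\subseteq V(K)$ and a family of strips such that:
\begin{enumerate}
\item[(i)] $|W_0|\le54\kappa$, and $W_0$ contains $z$ and every vertex whose degree in $K$ is not two;
\item[(ii)] the near arcs are disjoint and contain all legs on $\partial N_1$, and all near and far arcs end beside lifts of vertices in $W_0$;
\item[(iii)] every lift of a bridge that lies in a strip is a copy.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract every $T_i$, and repeatedly delete a loop that bounds a face of length one. No component loses all its edges, because $G$ is non-planar. We obtain a cellularly embedded multigraph on $p$ vertices in which all faces have length at least two. Call a corner \defn{long} if its face has length at least three. If $\chi$ is the total Euler characteristic, then the number of long corners is at most
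\[
3\sum_f(|f|-2)=6(p-\chi)\le6p\kappa .
\]
So we may assume that $T_1$ has at most $6\kappa$ long corners.

These corners divide the edge-ends at $T_1$ into intervals. Successive edges in an interval bound a face of length two. The edges of an interval are distinct, since in the dual they run through vertices of degree two between vertices of larger degree. If $T_1$ has no long corner, then all faces of its component have length two. By Euler's formula, that component has one vertex in the projective plane or two vertices in the sphere. The first case is excluded by $\eg(G)\ge2$. In the second case all edges are parallel, and we declare one corner at $T_1$ to be long. In all cases we have $s$ intervals, where $1\le s\le6\kappa$.

Mark $a,b,z$ and the projections of both ends of the first and last edges of each interval. Let $K$ be the smallest subtree of $T$ containing the marked vertices. Let $W_0$ consist of these and the vertices of degree at least three in $K$. Then $|W_0|\le2(4s+3)\le54\kappa$.

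For each interval, take the disc formed by its edges and the faces between them, slightly thickened. Extend this disc along $T_1$ to include the deleted loops in the following long corner. Now restore the loops and undo the contraction. A component of $T_i-V(K_i)$ contains no end of the first or last edge of an interval, and the edge-ends leaving it are consecutive around $T_i$. So if one of these edge-ends is in our disc, then all of them are, and we can enlarge the disc to contain that component. Extending the discs up to the neighbourhoods $N_i$ gives strips satisfying (ii).

For (iii), a lift in a strip $D$ has all its legs on $\partial N_1\cup\partial N_j$, so it has ply at most two. Suppose that it has ply two. Then $j\ne1$, and its vertices form a connected double cover $\widehat Q$ of a component of $G-V(K)$. They all lie in $T_1\cup T_j$, since their tree paths to the roots must leave $D$. The covering involution $\tau$ fixes no vertex or edge. Hence it preserves a block $Y$ at the centre of the block tree of $\widehat Q$, and $Y$ is 2-connected.

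Lifting three paths to $K$ from a vertex of $G$ shows that no two vertices of $\widehat Q$ separate a third from $\partial D$. It follows that the inner faces of $Y$ are faces of $\widehat G$, since anything inside one would be cut off by a single vertex. Their boundaries are exactly the cycles of $Y$ that have no chord and separate no vertex of $\widehat Q$ from $\partial D$. Indeed, such a cycle has nothing inside it. Conversely, if a facial cycle had a chord or a cut-off component outside it, then the two extreme attachments would separate that component, or part of the cycle, from $\partial D$.

Thus $\tau$ permutes the inner faces of $Y$. Their number $|E(Y)|-|V(Y)|+1$ is odd, so $\tau$ preserves one of them, acting on its boundary as a half-turn. This boundary reads $u_1,v_j,\dots,u_j,v_1,\dots$ for some edge $uv$ of $G$. Delete $u_1v_j$ and $u_jv_1$, and draw $u_1v_1$ and $u_jv_j$ inside the face. This gives a $p$-ply cover of no larger Euler genus with fewer edges between different lifts of $T$, a contradiction.
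\end{proof}

Fix $K$, $W_0$ and the strips. For $W_0\subseteq W\subseteq V(K)$, the \defn{$W$-segments} are the components of $K-W$. They are vertical paths. The \defn{$W$-parts} are the $W$-segments and the single vertices of $W$. By \eqref{eq:nonlocal}, every bridge has feet in at least two parts. It is \defn{small} if it has feet in exactly two, and \defn{big} otherwise. A \defn{class} is the set of all small bridges with a given pair of parts. A \defn{$W$-group} is a non-empty class or a single big bridge. Let $I(W)$ be the number of pairs consisting of a $W$-group and a $W$-part in which it has a foot.

\begin{lemma}\label{lem:incidence}
We have $I(W)\le24|W|+12\kappa$.
\end{lemma}

\begin{proof}
There are $n\le2|W|$ parts. Contract each to a vertex. Reducing one bridge of each class to an edge shows, by Proposition~\ref{prop:basic}, that there are at most $3n+3\kappa$ classes. Suppose that a big bridge $B$ has feet in $d_B$ parts. Contracting the big bridges to vertices gives a bipartite minor, so $\sum_B(d_B-2)\le2n+2\kappa$. As $d_B\le3(d_B-2)$, we get $I(W)\le12n+12\kappa$.
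\end{proof}

A lift $R_i$ of a segment has two \defn{sides}, the two arcs of $\partial N_i$ running along it. By Lemma~\ref{lem:strips}(ii), a side that meets a strip lies in its near or far arc.

Let $\sigma$ be a side on the boundary of a strip $D$. By \eqref{eq:nonlocal}, every copy with a leg on $\sigma$ also has a leg elsewhere. Since copies are disjoint and connected, we have the following \defn{ordering property}: the copies with a leg on $\sigma$ can be linearly ordered so that their legs occur copy by copy, in this order, both along $\sigma$ and along $\partial D\setminus\sigma$.

Two legs on the same arc of a strip are \defn{at the same place}, with respect to $W$, if they have the same foot in $W$ or lie on the same side of a lifted $W$-segment. Given a set of legs on $\partial D$, list them along the near arc and along the far arc. A \defn{run} is a maximal interval in one of these lists whose legs are all at the same place.

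\begin{lemma}\label{lem:runs}
A set of legs on the boundary of a strip with feet in $d$ parts has at most $6d$ runs.
\end{lemma}

\begin{proof}
The parts are disjoint subtrees, so the sequence of parts along either arc has no subsequence $x,y,x,y$ with $x\ne y$. Such a sequence on at most $d$ symbols has at most $2d-1$ constant intervals, by the standard Davenport--Schinzel bound of order two. Each segment accounts for at most one further change of side. So each arc has fewer than $3d$ runs.
\end{proof}

We now enlarge $W_0$ so that each class has a simple appearance along $K_1$.

\begin{lemma}\label{lem:chains}
There is a set $W_1$ with $W_0\subseteq W_1\subseteq V(K)$ and $|W_1|\le126000\kappa$ such that, for every $W_1$-segment $R$:
\begin{enumerate}
\item[(i)] on each side of $R_1$, the legs of any one $W_1$-group are consecutive;
\item[(ii)] if a bridge is in a class with parts $R$ and $X$, then all its legs at $R_1$ lie on one side and belong to one copy; and for each side of $R_1$, the copies from this class on that side have all their legs over $X$ at one place.
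\end{enumerate}
\end{lemma}

\begin{proof}
We first work with respect to $W_0$. Let $P$ be a segment containing feet of $m$ classes and $m'$ big bridges. Let $\sigma$ be a side of $P_1$, and let $D$ be the strip whose near arc contains it. Consider all legs of the copies of small bridges that have a leg on $\sigma$. They have feet in at most $m+1$ parts, and there are none if $m=0$. So they form at most $12m$ runs.

Call a copy with a leg on $\sigma$ \defn{exceptional} if it contains the first or last leg of one of these runs, or is a copy of a big bridge. A bridge has at most two copies in $D$, so at most $24m+2m'$ copies are exceptional. Add to $W_0$ the feet of the first and last legs on $\sigma$ of each exceptional copy. Doing this for all $P$ and $\sigma$ gives $W_1$, and
\[
|W_1|\le|W_0|+96I(W_0)\le126000\kappa .
\]

By the ordering property, a non-exceptional copy has all its legs off $\sigma$ in one run. By \eqref{eq:nonlocal}, the feet of this run are not in $P$. So all legs of the copy over $P$ lie on $\sigma$. Moreover, consecutive non-exceptional copies use the same run.

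Now let $R\subseteq P$ be a $W_1$-segment. If an exceptional copy has a leg on $\sigma$ over $R$, then it also has legs on $\sigma$ before and after $R$. Its bridge is therefore big with respect to $W_1$, and the copy contains all legs on $\sigma$ over $R$. Both claims hold on this side.

Otherwise, the copies with a leg on $\sigma$ over $R$ are consecutive and non-exceptional. They are copies of distinct bridges, and all their legs off $\sigma$ are at one place with respect to $W_0$. This gives (ii). Their feet move monotonically along $P$, and their other feet are constant or move monotonically along one $W_0$-segment. Hence a copy lying between two copies from a $W_1$-class comes from the same class. This gives (i).
\end{proof}

In the situation of (ii), the two sides of $R_1$ partition the class into two possibly empty sets, its \defn{chains at $R$}. A chain comes with a copy of each of its bridges, all in one strip. It is linearly ordered so that its feet move monotonically in both parts.

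We next partition the bridges into \defn{pieces}. Each piece comes with one chosen copy of each of its bridges, all in one strip. Groups and parts are taken with respect to $W_1$. The \defn{span} of a set of legs on a segment is the smallest subpath containing those of their feet that lie in the segment.
\begin{itemize}
\item A big bridge is a piece by itself, with any copy in a strip. The same goes for a class whose two parts are vertices of $W_1$; by 3-connectivity, this is a single edge.
\item A class whose parts are a segment $R$ and a vertex of $W_1$ gives two pieces, its chains $\alpha_1,\alpha_2$ at $R$.
\item Suppose that the parts of a class are two segments $R,R'$, named in either order. Let $\alpha_1,\alpha_2$ be its chains at $R$, and $\beta_1,\beta_2$ its chains at $R'$. Let $J$ be the possibly empty intersection of the spans of $\beta_1$ and $\beta_2$ on $R'$. Let $\gamma_i$ consist of the bridges in $\beta_i$ with a foot in $R'\setminus J$. For $i=1,2$, we take the piece $\gamma_i$ with the copies from $\beta_i$, and the piece $\alpha_i\setminus(\gamma_1\cup\gamma_2)$ with the copies from $\alpha_i$.
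\end{itemize}
Empty pieces are discarded. A \defn{strand} of a piece is the set of legs of its chosen copies on one side of one lift of a $W_1$-segment. Over any given segment, a big bridge has at most four strands, and a piece of a class has at most one.

A path has room for just two strands alongside it. The next lemma shows that our choices respect this, except at a few vertices.

\begin{lemma}\label{lem:two}
There is a set $W_2$ with $W_1\subseteq W_2\subseteq V(K)$ and $|W_2|\le|W_1|+16I(W_1)$ such that at most two strands have a foot in any one $W_2$-segment.
\end{lemma}

\begin{proof}
Each chain $\alpha_i$ above divides into at most three intervals, each contained in one piece. We call these \defn{stretches}. This is clear in the second case. In the third case, if $J\ne\emptyset$, the bridges of $\alpha_i$ with a foot before $J$ form an interval at one end of $\alpha_i$ and all lie in the same $\gamma_j$. The same holds for those with a foot after $J$. If $J=\emptyset$, then $\alpha_i\cap\beta_1$ and $\alpha_i\cap\beta_2$ are intervals.

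For each $W_1$-group and each $W_1$-segment $R$ containing one of its feet, add to $W_1$ the ends of the spans on $R$ of
\begin{itemize}
\item the legs of the group on each of the two sides of $R_1$;
\item each strand, if the group is a big bridge, and each stretch, if it is a class.
\end{itemize}
This adds at most $4+12$ vertices for each such pair. Let $W_2$ be the result, and let $S$ be a $W_2$-segment. If $S$ meets one of these spans, then it lies in its interior.

By Lemma~\ref{lem:chains}(i), each side of $S_1$ carries legs of at most one group. Thus at most two groups have feet in $S$. Moreover, if $S$ lies in the spans of one group on both sides, then no other group has a foot in $S$. It now suffices to prove that if a group has more than one strand with a foot in $S$, then it has exactly two and no other group has a foot in $S$.

First consider a big bridge, and let $R$ be the $W_1$-segment containing $S$. By the ordering property, each of its strands with a foot in $S$ contains every leg over $S$ on its side. If two such strands lie on opposite sides of one lift of $R$, then they account for all legs of $G$ at $S$, and we are done. Otherwise there are exactly two, one on $R_1$ and one on $R_j$ with $j\ne1$. Take a leg of the second strand over $S$. Its appearance at $R_1$ is not in the chosen copy, so it lies on the side opposite the first strand. The bridge therefore has legs on both sides of $S_1$, as required.

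Now consider a class, with notation as in the definition of its pieces. At most one stretch of each $\alpha_i$ has a foot in $S$, so at most two of its strands do. Suppose that two do. Then both $\alpha_1$ and $\alpha_2$ have feet in $S$. If $S\subseteq R$, the class has legs on both sides of $S_1$. If $S\subseteq J$, then $S$ lies in its spans on both sides. In either case we are done. The remaining possibility is $S\subseteq R'\setminus J$. Then $S$ meets the span of only one $\beta_i$, and all bridges of the class with a foot in $S$ lie in the one piece $\gamma_i$. This gives just one strand, a contradiction.
\end{proof}

We can now assemble an embedding of $G$.

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Draw each piece in a separate disc, with its legs ending on the boundary, exactly as its chosen copies are drawn in their strip. Divide the legs of each piece into runs with respect to $W_2$.

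Suppose that a $W_1$-group has feet in $d$ of the $W_2$-parts. If it is a single bridge forming its own piece, it has at most $6d$ runs by Lemma~\ref{lem:runs}. Otherwise it is a class with at most four pieces, each contained in a chain. Such a piece has one run for each $W_2$-part it meets, except that its legs at a vertex of $W_1$ may occur at both ends of the list along the near arc. As $d\ge2$, the class has at most $4(d+1)\le6d$ runs. Every $W_2$-group is contained in a $W_1$-group, so the total number $r$ of runs is at most $6I(W_2)$.

Draw $K$ in one more disc, and add the legs as short pendant edges. At a vertex of $W_2$, place the runs one after another, each in its own order. By Lemma~\ref{lem:two}, a $W_2$-segment contains the feet of at most two runs. The feet of each move monotonically, so we can place one run on each side, again in its own order. Extend all legs to the boundary of the disc.

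Each run is now consecutive, and in the same order up to reversal, on the disc of $K$ and on the disc of its piece. Join its two occurrences by a band, twisted if necessary. This embeds $G$ in a connected surface with boundary, made of discs and $r$ bands. Its Euler characteristic is at least $1-r$, so capping the boundary gives a closed surface of Euler genus at most $r$.

Finally, Lemmas~\ref{lem:incidence}, \ref{lem:chains} and~\ref{lem:two} give $I(W_1)\le3024012\kappa$ and $|W_2|\le48510192\kappa$. Hence
\[
\eg(G)\le6I(W_2)\le144|W_2|+72\kappa\le7\cdot10^9\kappa .\qedhere
\]
\end{proof}

\section{Counterexamples for orientable surfaces}\label{sec:counter}

Ellingham, Stephens and Zha found that $K_{1,4,4}$ does not attain the genus suggested by Euler's formula. We show that one of its double covers does. For completeness we first include a proof of their lower bound.

\begin{lemma}[Ellingham, Stephens and Zha \cite{ESZ}]\label{lem:ESZ}
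We have $\eg(K_{1,4,4})\ge4$.
\end{lemma}

\begin{proof}
Let $x$ be the vertex of degree eight. A cellular embedding of Euler genus at most three has at least $14$ faces, of total length $48$. Every triangle contains $x$. So there are exactly eight triangular faces, all at $x$, and six quadrilateral faces.

The neighbours of $x$ form a cycle in their rotation order, which we call the rim and label by $\mathbb Z_8$. The other edges are the chords $\{v,v+3\}$, which form an 8-cycle. At each rim vertex the two chords are consecutive, and the two rim edges are not. Thus every quadrilateral has one rim edge or two opposite ones. There are eight rim edges, so exactly four quadrilaterals have one.

Each of these four has the form $F_v=(v,v+3,v+6,v+1)$. Each vertex has just one corner between two chords, so the four pairs $\{v+3,v+6\}$ form a perfect matching of the chord cycle. The four values of $v$ therefore have the same parity, say even. From $F_0$, the neighbours $0$ and $6$ are consecutive at $1$, and hence so are $2$ and $4$. From $F_2$, the neighbours $3$ and $5$ are consecutive at $2$, and hence so are $1$ and $7$. So the quadrilateral containing the edge $\{1,2\}$ is $F_1$, a fifth face of this form.
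\end{proof}

\begin{lemma}\label{lem:double}
The graph $K_{1,4,4}$ has a $2$-ply cover in the orientable surface with two handles.
\end{lemma}

\begin{proof}
Let $Q$ be the cube, with edges $t_it_{i+1}$, $s_is_{i+1}$ and $t_is_i$ for $i\in\mathbb Z_4$. The cycles
\[
t_0t_1t_2t_3,\qquad s_0s_1s_2s_3,\qquad t_1t_0s_0s_3t_3t_2s_2s_1,\qquad t_2t_1s_1s_0t_0t_3s_3s_2
\]
traverse each edge once in each direction. As $Q$ is cubic, they are the faces of an orientable embedding, and the surface is a torus since $8-12+4=0$. The last two cycles are Hamiltonian. Put a vertex $x$ in the first of these two faces and join it to all of $Q$.

Take two copies of this torus, and join them by a tube between the remaining octagonal faces. Along the tube, draw eight edges joining each vertex of $Q$ to the same vertex in the other copy. The resulting surface is orientable with two handles.

Map the first copy of $Q+x$ to $Q+x$ by the identity. Map the second by the automorphism that fixes $x$ and exchanges $t_i$ with $s_{i+2}$. The edges along the tube map to the four long diagonals of the cube, which complete $Q$ to $K_{4,4}$. This is a $2$-ply cover of $K_{1,4,4}$.
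\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Projective-planar graphs have unbounded orientable genus \cite{ABY}. So there is a connected graph $P$ with $\eg(P)=1$ and orientable genus at least two. It has a planar $2$-ply cover.

Form $G$ from $K_{1,4,4}$ and $n-2$ copies of $P$ by identifying one vertex from each. By Lemma~\ref{lem:ESZ} and additivity over blocks, $\eg(G)\ge n+2$, and the orientable genus of $G$ is at least $2+2(n-2)>n$.

To get a $2$-ply cover of $G$, start with the cover from Lemma~\ref{lem:double} and attach a planar $2$-ply cover of each copy of $P$ at the two lifts of the common vertex. Attaching a planar graph at two vertices costs at most one handle. So this cover embeds in $\Sigma$.

Any other surface covered by $\Sigma$ is covered with degree at least two. It therefore has Euler characteristic at least $1-n$ and Euler genus at most $n+1$, and $G$ does not embed in it.
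\end{proof}

\end{document}
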